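\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{conj}{Three copies conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\cmdef}{cmdef}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kos}{Kos}

\title[The three copies conjecture]{The three copies conjecture and the wild locus of Cohen--Macaulay quotients}
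\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group acting faithfully on a vector space $V$ over a field $k$ whose characteristic $p$ divides $|G|$. We prove Kemper's three copies conjecture: $k[V^{\oplus m}]^G$ is not Cohen--Macaulay for $m\ge3$. In fact its Cohen--Macaulay defect is at least $m-2$. We also prove that if $k[V]^G$ is Cohen--Macaulay, then every component of the wild ramification locus in $V$ has codimension at most $2p-2$. Both bounds are sharp for every $p$. For self-dual representations, both hold for every graded geometric separating algebra.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic $p>0$, $G$ is a finite group of order divisible by $p$, and representations are finite-dimensional. We write $k[V]=\Sym(V^*)$. The \emph{Cohen--Macaulay defect} of a finitely generated graded algebra $A$ is $\cmdef A=\dim A-\depth A$.

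Non-modular invariant rings are Cohen--Macaulay \cite{HE}. Deciding when modular ones are is a central problem of invariant theory; see \cite{K12}. In 1999 Kemper conjectured that three copies of a representation always destroy the property (\cite[Vermutung 3.12]{Khab}; see also the introduction of \cite{Lor}).

\begin{conj}
If $V$ is a faithful representation of $G$, then $k[V^{\oplus m}]^G$ is not Cohen--Macaulay for any $m\geq 3$.
\end{conj}

\subsection*{Previous results}
Ellingsrud and Skjelbred \cite{ES} showed that $\cmdef k[V]^G=\max(\codim V^G-2,0)$ for cyclic $p$-groups. The conjecture was proved for $p$-groups by Campbell, Geramita, Hughes, Shank and Wehlau \cite{CGHSW}. It also holds, with defect at least $m-2$, when $G$ has a normal subgroup of index $p$; see \cite[Corollary 21]{CHKSW} and \cite{DEK}. Kemper \cite{K01} obtained depth formulas for groups of order not divisible by $p^2$.

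For arbitrary $G$, Kemper \cite{K99} proved that $k[V^{\oplus m}]^G$ is not Cohen--Macaulay for $m$ sufficiently large. Gordeev and Kemper \cite{GK} bounded the defect in terms of the branch locus and showed that it tends to infinity with $m$. Dufresne, Elmer and Kohls \cite{DEK} extended such results to \emph{geometric separating algebras}, that is, to subalgebras of invariants that separate the orbits over $\bar k$. They proved that every graded geometric separating algebra $A\subseteq k[V^{\oplus m}]^G$ satisfies
\begin{equation}\label{eq:DEK}
\cmdef A\ge m-r-1,
\end{equation}
where $r>0$ is any degree with $H^r(G,k)\neq0$. This bound depends on the group. Lorenz \cite{Lor} proved an analogue of the conjecture for multiplicative invariants over $\Z$. To our knowledge, the conjecture itself has remained open.

\subsection*{New results}
We prove the conjecture with the optimal bound on the defect. The summands need not be isomorphic.

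\begin{mainthm}\label{thm:A}
If $V_1,\dots,V_m$ are faithful representations of $G$, then
\[
\cmdef k[V_1\oplus\dots\oplus V_m]^G\ge m-2 .
\]
In particular, the three copies conjecture is true.
\end{mainthm}

The second theorem applies to every faithful representation $V$. The \emph{wild locus} is the set of points whose stabilizer has order divisible by $p$. It is the union of the fixed spaces $V^\sigma$ of the elements $\sigma$ of order $p$. A \emph{wild component} is a subspace that is maximal among these fixed spaces.

\begin{mainthm}\label{thm:B}
Let $V$ be faithful, and let $\sigma\in G$ be an element of order $p$ such that $V^\sigma$ is a wild component. Let $c=\codim V^\sigma$, and let $d+1$ be the size of the largest Jordan block of $\sigma$. Then:
\begin{enumerate}
\item[(a)] $\cmdef k[V]^G\ge c-(2p-2)$.
\item[(b)] $\cmdef k[V]^G\ge c-2d-1$. If $d=1$, then $\cmdef k[V]^G\ge c-2$.
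\end{enumerate}
\end{mainthm}

\begin{cor}\label{cor:purity}
If $V$ is faithful and $k[V]^G$ is Cohen--Macaulay, then every wild component has codimension at most $2p-2$. In particular, some element of order $p$ fixes a subspace of codimension at most $2p-2$.
\end{cor}

For comparison, Kemper's bireflection theorem \cite{K99} says that if $k[V]^G$ is Cohen--Macaulay, then $G$ is generated by elements of order prime to $p$ together with elements whose fixed space has codimension at most $2$. That condition is empty when $G$ has no quotient of order $p$. Corollary~\ref{cor:purity} restricts all groups, by a bound that depends only on $p$.

By \cite{ES}, equality holds in Theorem~\ref{thm:A} for $m\geq2$ copies of the two-dimensional indecomposable representation of $\Z/p$. Theorem~\ref{thm:B}(a) and Corollary~\ref{cor:purity} are sharp for every $p$ by Example~\ref{ex:sharp}.

For separating algebras, we remove the dependence on $G$ from \eqref{eq:DEK} in the following cases.

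\begin{mainthm}\label{thm:C}
Let $V$ be faithful, and let $A$ be a graded geometric separating algebra in the invariant ring indicated.
\begin{enumerate}
\item[(a)] If $V\cong V^*$ and $A\subseteq k[V]^G$, then $\cmdef A\ge c-2d\ge c-(2p-2)$, with $c,d$ as in Theorem~\ref{thm:B}.
\item[(b)] If $A\subseteq k[V^{\oplus m}\oplus (V^*)^{\oplus m'}]^G$ with $m,m'\ge1$, then $\cmdef A\ge m+m'-2$.
\item[(c)] If $V$ is defined over $\F_{p^n}$ and $A\subseteq k[V^{\oplus m}]^G$, then $\cmdef A\ge m-n(2p-3)-1$.
\end{enumerate}
In particular, if $V$ is self-dual or defined over $\F_2$, then no graded geometric separating algebra in $k[V^{\oplus 3}]^G$ is Cohen--Macaulay.
\end{mainthm}

We do not know whether the last statement holds for all faithful $V$.

\subsection*{Method}
As in \cite{ES,K99,DEK}, we bound depth by finding nonzero group cohomology in low degree. We work with the pointwise stabilizer $H$ of a wild component. Passing to stabilizers goes back to \cite{K02}, and minimal isotropy groups are also the key to \cite{Lor}.

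The first new point is that $H$ is very rigid. Its Sylow $p$-subgroup $P$ is a vector space over a finite field, and its cohomology is that of $P\rtimes C$, where $C$ is a group of scalars (Section~\ref{sec:minimal}). The degree of the first nonzero positive cohomology of such a group with trivial coefficients can still be arbitrarily large. The second point is that either $H^{2d-1}(H,k)$ or $H^{2d}(H,V^*)$ is nonzero (Section~\ref{sec:complex}). This comes within one degree of the sharp results. The two boundary cases $d=1$ and $d=p-1$ are treated with polynomials of higher degree in Sections~\ref{sec:one} and~\ref{sec:top}.

All hypotheses and conclusions are compatible with extending scalars to $\bar k$. \emph{From now on $k$ is algebraically closed.}

\section{From stabilizers to depth}

The following is a local form of the method of \cite{ES,K99,DEK}. We use two facts from \cite[Propositions 1.1 and 1.2]{DEK}: a graded geometric separating algebra $A\subseteq k[V]^G$ is finitely generated, and for some $n$ it contains the $p^n$-th power of every invariant.

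\begin{prop}\label{prop:local}
Let $V$ be faithful, let $W$ be a wild component of codimension $c$, and let $H\le G$ be the pointwise stabilizer of $W$. Let $i\ge1$.
\begin{enumerate}
\item[(a)] If $H^i(H,k[V])\ne0$, then $\cmdef k[V]^G\ge c-i-1$.
\item[(b)] If $H^i(H,k)\neq0$, then $\cmdef A\ge c-i-1$ for every graded geometric separating algebra $A\subseteq k[V]^G$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $i\le c-2$. Put $S=k[V]$ and $R=S^G$, and let $\rho\colon V\to\operatorname{Spec}R$ be the quotient map. The $R$-modules $E^j=H^j(G,S)$ are finitely generated.

For $v\in V$, the ring $S\otimes_R\widehat R_{\rho(v)}$ is the product of the completions of $S$ at the points of the orbit $Gv$. Translation by $v$ commutes with the stabilizer $G_v$. Flatness of completion and Shapiro's lemma therefore give
\begin{equation}\label{eq:shapiro}
E^j\otimes_R\widehat R_{\rho(v)}\cong H^j(G_v,\widehat S_v)\cong\prod_{n\ge0}H^j(G_v,S_n).
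\end{equation}
So for $j>0$ the module $E^j$ is supported on the image of the wild locus. The set $\rho(W)$ is an irreducible component of that image. Let $\fp\subset R$ be its prime ideal, which is homogeneous of height $c$. Then $E^j_\fp$ has finite length for all $j>0$.

Consider the double complex of $G$-cochains with values in the \v Cech complex of $S_\fp$ on a system of parameters of $R_\fp$. Since $S_\fp$ is a maximal Cohen--Macaulay $R_\fp$-module, the total cohomology vanishes in degrees less than $c$. One of the two spectral sequences has second page $H^n_\fp(E^j_\fp)$, which is zero unless $n=0$ or $j=0$. Hence the transgression
\begin{equation}\label{eq:trans}
E^i_\fp\longrightarrow H^{i+1}_\fp(R_\fp)
\end{equation}
is injective. The Frobenius map $F$ is an additive endomorphism of the double complex, so \eqref{eq:trans} commutes with $F$.

The points $w\in W$ with $G_w=H$ form a dense open subset $W^\circ$ of $W$. We will also use the standard fact that the defect of a graded domain is at least the defect of its localization at a homogeneous prime; see \cite[Exercise 1.2.23]{BH}.

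(a) By \eqref{eq:shapiro}, the support of $E^i$ contains $\rho(W^\circ)$, and so it contains $\fp$. By \eqref{eq:trans}, $\depth R_\fp\le i+1$. Thus $\cmdef R\ge c-i-1$.

(b) For $w\in W^\circ$, restriction to $H$ and evaluation at $w$ give a map $\varepsilon_w\colon E^i\to H^i(H,k)$. It commutes with $F$, and it is $R$-linear if $R$ acts on the target by evaluation at $w$. After completion it is the projection onto the factor $n=0$ in \eqref{eq:shapiro}, so it is surjective. Also, $F$ is bijective on $H^i(H,k)=H^i(H,\F_p)\otimes k$. Hence, for every $n$, the submodule generated by $F^n(E^i)$ has nonzero image under every $\varepsilon_w$, and its support contains $\fp$. By \eqref{eq:trans}, no power of $F$ is zero on $H^{i+1}_\fp(R_\fp)$.

Put $\fq=\fp\cap A$, a prime of height $c$. For large $n$, the map $F^n\colon R_\fp\to R_\fp$ factors through $A_\fq$. The induced map on local cohomology then factors through $H^{i+1}_\fq(A_\fq)$, which is therefore nonzero. So $\cmdef A\ge\cmdef A_\fq\ge c-i-1$.
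\end{proof}

\section{The stabilizer of a wild component}\label{sec:minimal}

\begin{defn}
A \emph{minimal pair} $(H,V)$ consists of a finite group $H$ of order divisible by $p$ and a faithful representation $V$ such that $V^\sigma=V^H$ for every $\sigma\in H$ of order $p$.
\end{defn}

If $H$ is the pointwise stabilizer of a wild component of $V$, then $(H,V)$ is a minimal pair, by maximality of the component. If $(H,V)$ is a minimal pair and $V'$ is a faithful direct summand of $V$, then $(H,V')$ is a minimal pair too.

Fix a minimal pair $(H,V)$. Put $W=V^H$ and $c=\codim W$. Let $P$ be a Sylow $p$-subgroup of $H$ and $N$ its normalizer. By the Schur--Zassenhaus theorem, $N=P\rtimes C$ with $|C|$ prime to $p$.

\begin{prop}\label{prop:structure}
\leavevmode
\begin{enumerate}
\item[(a)] $P$ is elementary abelian, and it is the centralizer in $H$ of each of its nonidentity elements.
\item[(b)] $H^i(H,L)\cong H^i(N,L)\cong H^i(P,L)^C$ for all $i>0$ and all $kH$-modules $L$.
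\item[(c)] There is a faithful character $\alpha\colon C\to k^\times$ with the following property. If $\F_q$ is the field generated by $\alpha(C)$, then $P$ has an $\F_q$-vector space structure for which conjugation by $\gamma\in C$ is multiplication by $\alpha(\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Every $1\neq\sigma\in P$ has a power of order $p$, so $V^\sigma=W$. The space $Y=(V/W)^P$ is nonzero. Define
\[
\theta\colon P\to\Hom_k(Y,W),\qquad \theta(\sigma)(v+W)=(\sigma-1)v .
\]
This is a group homomorphism because $P$ acts trivially on $W$. For $\sigma\ne1$, the linear map $\theta(\sigma)$ is injective because $V^\sigma=W$. In particular $\theta$ is injective, and $P$ is elementary abelian.

Suppose that $h\in H$ commutes with some $1\ne\sigma\in P$. For each $n\geq0$, the map $(\sigma-1)^n$ embeds $\ker(\sigma-1)^{n+1}/\ker(\sigma-1)^n$ into $W$, compatibly with $h$. So $h$ acts trivially on all these quotients and is unipotent. Thus the centralizer of $\sigma$ is a $p$-group containing $P$, and it equals $P$.

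(b) By (a), $P\cap hPh^{-1}=1$ for $h\notin N$. So in positive degree the stable elements of $H^i(P,L)$ are exactly the $N$-invariant ones. The claim follows from the stable elements theorem \cite[Theorem III.10.3]{Brown}.

(c) Let $B\subseteq\End_k(Y)$ be the $\F_p$-span of the image of $C$. It is a finite ring. Since $C$ acts trivially on $W$,
\[
\theta(\gamma\sigma\gamma^{-1})=\theta(\sigma)\circ\gamma^{-1}\qquad(\gamma\in C,\ \sigma\in P).
\]
Hence $\theta(P)$ is a right $B$-module under composition. Let $0\neq\beta\in B$ and $1\ne\sigma\in P$. As $\theta(\sigma)$ is injective, $\theta(\sigma)\circ\beta$ is a nonzero element of $\theta(P)$. It is therefore injective, and so is $\beta$. Thus $B$ has no zero divisors, and it is a field by Wedderburn's theorem.

Identify $B$ with a subfield $\F_q$ of $k$, and let $\alpha(\gamma)$ be the image of $\gamma^{-1}$ in $B$. An element of $\ker\alpha$ centralizes $P$, so it is trivial by (a).
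\end{proof}

\subsection*{Weights and coordinates}
Put $e=|C|$, $q=p^f$ and $s=\dim_{\F_q}P$. A vector in a $kC$-module has \emph{weight} $w\in\Z/e$ if $C$ acts on it by $\alpha^w$. The integer $f$ is the order of $p$ modulo $e$, so the weights $p^j$, for $j\in\Z/f$, are distinct. We say that $w\in\Z/e$ \emph{has length $\ell$} if it is a sum of $\ell$ powers of $p$, with repetitions allowed. A weight can have several lengths.

Choose $\F_q$-linear coordinates $\lambda_1,\dots,\lambda_s$ on $P$. For $i=(a,j)$ in the set $I=\{1,\dots,s\}\times\Z/f$, put $\varphi_i=\lambda_a^{p^j}$. These functions form a $k$-basis of $\Hom(P,k)$. With the truncated exponential $\exp(x)=\sum_{n<p}x^n/n!$, we obtain an algebra homomorphism
\begin{equation}\label{eq:exp}
kP\longrightarrow k[t_i: i\in I]/(t_i^p:i\in I),\qquad \sigma\longmapsto\prod_{i\in I}\exp(\varphi_i(\sigma)t_i).
\end{equation}
It is surjective modulo the square of the maximal ideal, because the $\varphi_i$ are linearly independent. Hence it is surjective, and it is an isomorphism by dimension. We identify the two algebras.

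The augmentation ideal $J$ of $kP$ is generated by the $t_i$. Under conjugation by $C$, the element $t_{a,j}$ has weight $p^j$. We say that $t_{a,j}$ has \emph{type} $j$, and we write $T_j$ for the span of the variables of type $j$.

\subsection*{The module of linear forms}
Put $M=V^*$ and $M_0=M^C$. For every $1\ne\sigma\in P$ we have
\begin{equation}\label{eq:rad}
(\sigma-1)M=W^\perp=JM .
\end{equation}
Since $kP$ is commutative, it follows by induction that $(\sigma-1)^nM=J^nM$ for all $n$. Let $d$ be maximal with $J^dM\ne0$. Then the largest Jordan block of every element of order $p$ in $H$ has size $d+1$, and
\[
1\le d\le\min(c,\,p-1).
\]
The group $C$ acts trivially on $M/JM=W^*$. So every vector of nonzero weight lies in $JM$, and $M=M_0+JM$. Consequently $M$ is spanned by the vectors $t^\mu x$, where $t^\mu$ is a monomial and $x\in M_0$. The weight of such a vector has length $|\mu|=\deg t^\mu$.

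\section{A nonzero class in degree at most $2d$}\label{sec:complex}

The trivial module over $k[t_i]/(t_i^p)$ has a periodic free resolution with differentials $t_i,t_i^{p-1},t_i,\dots$. Its generators have $t_i$-degrees $0,1,p,p+1,2p,\dots$. Give each generator the weight of the corresponding power of $t_i$. The tensor product of these resolutions over $i\in I$ is then a projective resolution of $k$ over $kN$.

For a $kN$-module $L$, applying $\Hom_{kP}(-,L)$ gives the complex
\[
K(L)=L\otimes\Lambda(\xi_i:i\in I)\otimes k[b_i:i\in I]
\]
with differential $D=D'+D''$, where
\[
D'=\sum_{i\in I} t_i\,\xi_i,\qquad D''=\sum_{i\in I} t_i^{p-1}\,b_i\,\frac{\partial}{\partial\xi_i}.
\]
Here $t_i$ acts on $L$. The exterior variable $\xi_{a,j}$ has degree $1$ and weight $-p^j$. The polynomial variable $b_{a,j}$ has degree $2$ and weight $-p^{j+1}$. We use no product on cohomology, so this description is also valid for $p=2$. The weight zero subcomplex $K(L)^C$ computes $H^*(N,L)$.

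We record two immediate facts.
\begin{enumerate}
\item[(K1)] The differential of $K(k)$ is zero. So $H^n(N,k)\ne0$ if and only if some monomial in the $\xi_i$ and $b_i$ has degree $n$ and weight $0$.
\item[(K2)] If $w$ has length $\ell$, then some monomial $b^\nu$ has degree $2\ell$ and weight $-w$. If moreover $\ell\geq1$, then some monomial $\xi_ib^{\nu'}$ has degree $2\ell-1$ and weight $-w$.
\end{enumerate}

\begin{lemma}\label{lem:koszul}
If $H^n(N,k)=0$, then $D''$ vanishes on $K^n(M)^C$.
\end{lemma}

\begin{proof}
By (K1), every monomial of degree $n$ has nonzero weight. So the coefficients of an element of $K^n(M)^C$ have nonzero weight and lie in $JM$. They are killed by each $t_i^{p-1}$, because $J^pM=0$.
\end{proof}

\begin{prop}\label{prop:basic}
For every minimal pair, $H^{2d-1}(H,k)\ne0$ or $H^{2d}(H,V^*)\neq0$. In particular, $H^i(H,k[V])\ne0$ for some $1\le i\le 2d$.
\end{prop}

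\begin{proof}
By Proposition~\ref{prop:structure}(b) we may replace $H$ by $N$. Choose a nonzero vector $y=t^\mu x$ with $|\mu|=d$ and $x\in M_0$. Then $Jy=0$, and the weight of $y$ has length $d$. By (K2) there is a cocycle of the form $y\,b^\nu$ in $K^{2d}(M)^C$.

Suppose $H^{2d-1}(N,k)=0$. By Lemma~\ref{lem:koszul}, every coboundary in $K^{2d}(M)^C$ lies in the image of $D'$, so each of its terms involves some $\xi_i$. Hence $y\,b^\nu$ is not a coboundary.
\end{proof}

\section{The case $d=1$ and the three copies conjecture}\label{sec:one}

\begin{prop}\label{prop:one}
If $(H,V)$ is a minimal pair with $d=1$ and $c\ge2$, then $H^1(H,k[V])\ne0$.
\end{prop}

\begin{proof}
Suppose that $H^1(P,k[V])^C=0$. Then $\Hom(P,k)^C=0$, so $e>1$ and $q>2$. The space $U=JM$ is fixed pointwise by $P$. It has a basis $y_1,\dots,y_c$ in which each $y_l$ has a weight of the form $p^{j_l}$. These weights are nonzero, so $M=M_0\oplus U$.

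\emph{Step 1: the shape of $M$.} Consider the linear map
\[
\delta\colon M_0\to\Hom(P,U)^C,\qquad \delta(x)(\sigma)=(\sigma-1)x .
\]
Each element of the target is a $C$-invariant cocycle with values in $M$, hence a coboundary. Since $U\subseteq M^P$, the map $\delta$ is surjective. The target has the basis $\lambda_a^{p^{j_l}}y_l$, where $1\le a\le s$ and $1\le l\le c$. So $M_0$ has a basis consisting of a basis of $\ker\delta$ and of vectors $x_{a,l}$ with
\[
\sigma x_{a,l}=x_{a,l}+\lambda_a(\sigma)^{p^{j_l}}y_l\qquad(\sigma\in P).
\]

Write $x=x_{1,1}$, $y=y_1$, $x'=x_{1,2}$ and $y'=y_2$. Put $u=u(\sigma)=\lambda_1(\sigma)^{p^{j_1}}$. There is a power $Q$ of $p$, with $1\le Q<q$, such that
\[
\sigma x=x+uy,\qquad \sigma x'=x'+u^Qy'\qquad(\sigma\in P).
\]
Let $P_1\le P$ be defined by $\lambda_2=\dots=\lambda_s=0$. The function $u$ identifies $P_1$ with $\F_q$. The basis vectors of $M$ other than $x,y,x',y'$ span a $P_1$-submodule. Setting them to zero gives a $P_1$-equivariant retraction $k[V]\to k[x,y,x',y']$.

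The polynomial
\[
z=y^Qx'-x^Qy'
\]
is $P$-invariant and has weight $p^{j_2}$. We use it to construct a $C$-invariant cocycle whose restriction to $P_1$ is not a coboundary in $k[x,y,x',y']$. In view of the retraction, this is a contradiction.

The action preserves the bidegree in $(x,y)$ and $(x',y')$. Note also that a $P_1$-invariant form $g(x,y)$ of degree $Q$ is a multiple of $y^Q$. Indeed, $g(X,1)$ has degree less than $q$ and is constant on $\F_q$.

\emph{Step 2: $p$ odd.} The map $\sigma\mapsto u^Qz$ is a $C$-invariant cocycle. Suppose $(\sigma-1)h=u^Qz$ on $P_1$. We may take $h=h_0x'+h_1y'$, with $h_0,h_1$ forms of degree $Q$ in $x,y$. Comparing the coefficients of $x'$ and of $y'$ gives
\[
(\sigma-1)h_0=u^Qy^Q,\qquad u^Q\sigma h_0+(\sigma-1)h_1=-u^Qx^Q .
\]
The first equation says that $h_0-x^Q$ is invariant, so $h_0(x,0)=x^Q$. Setting $y=0$ and $u=1$ in the second gives $x^Q=-x^Q$, which is false.

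\emph{Step 3: $p=2$.} The map $\sigma\mapsto u^{2Q}y'z$ is a $C$-invariant cocycle. Suppose that on $P_1$ it is the coboundary of $h=h_0x'^2+h_1x'y'+h_2y'^2$, with $h_0,h_1,h_2$ forms of degree $Q$ in $x,y$. The coefficient of $x'^2$ shows that $h_0$ is invariant, so $h_0(x,0)=0$. The coefficient of $y'^2$ gives
\[
u^{2Q}\sigma h_0+u^Q\sigma h_1+(\sigma-1)h_2=u^{2Q}x^Q .
\]
Setting $y=0$, we get $h_1(x,0)=u^Qx^Q$ for all $u\in\F_q^\times$. This is impossible because $q>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $m\geq3$. Put $V=V_1\oplus\dots\oplus V_m$. Let $H$ be the pointwise stabilizer of a wild component of $V$, of codimension $c$. Each $(H,V_l)$ is a minimal pair, with invariants $c_l\ge d_l\ge1$, and $c=\sum_l c_l$. Number the summands so that $d_1\le d_2\le\dots\le d_m$. The $kH$-modules $k[V_1]$ and $k[V_1\oplus V_2]$ are direct summands of $k[V]$.

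Suppose $d_2=1$. Then Proposition~\ref{prop:one} applies to $(H,V_1\oplus V_2)$, so $H^1(H,k[V])\neq0$. Proposition~\ref{prop:local}(a) gives $\cmdef k[V]^G\ge c-2\ge m-2$.

Suppose $d_2\ge2$. Proposition~\ref{prop:basic}, applied to $(H,V_1)$, shows that $H^i(H,k[V])\ne0$ for some $1\le i\le2d_1$. Proposition~\ref{prop:local}(a) gives
\[
\cmdef k[V]^G\ge c-2d_1-1\ge d_3+\dots+d_m-1\ge 2(m-2)-1\ge m-2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
Combine Proposition~\ref{prop:local}(a) with Propositions~\ref{prop:basic} and~\ref{prop:one}. The statement for $d=1$ is trivial when $c=1$.
\end{proof}

\section{The case $d=p-1$ and the bound $2p-2$}\label{sec:top}

When $d=p-1$, Proposition~\ref{prop:basic} gives a class in degree at most $2p-2$. Theorem~\ref{thm:B}(a) requires one in degree at most $2p-3$. We first need one more property of minimal pairs.

\begin{lemma}\label{lem:mixed}
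If $j\ne j'$ in $\Z/f$, then $T_jT_{j'}M\subseteq J^3M$. Hence a monomial of degree $d$ that involves variables of two different types kills $M$.
\end{lemma}

\begin{proof}
Put $\gr_n=J^nM/J^{n+1}M$. The space $\gr_0$ has weight $0$, and the weights $p^l$ are distinct. So $\gr_1=\bigoplus_l T_l\gr_0$.

Let $1\neq\sigma\in P$. By \eqref{eq:exp}, the map $\gr_n\to\gr_{n+1}$ induced by $\sigma-1$ is $\sum_l\tau_l$, where $\tau_l=\sum_a\lambda_a(\sigma)^{p^l}t_{a,l}\in T_l$. Let $v\in T_j\gr_0$. By \eqref{eq:rad} there is $x\in\gr_0$ with $\sum_l\tau_lx=v$. Then $\tau_jx=v$ and $\tau_{j'}x=0$, so
\[
\tau_{j'}v=\tau_j\tau_{j'}x=0\quad\text{in }\gr_2 .
\]
As $\sigma$ varies, the elements $\tau_{j'}$ span $T_{j'}$. Thus $T_{j'}T_j\gr_0=0$.
\end{proof}

\begin{prop}\label{prop:top}
Let $p$ be odd, and let $(H,V)$ be a minimal pair with $d=p-1$. Then $H^i(H,k[V])\ne0$ for some $1\le i\le 2p-3$.
\end{prop}

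\begin{proof}
Suppose that $H^i(N,k[V])=0$ for $1\le i\le 2p-3=2d-1$. We will construct a nonzero class in $H^3(N,\Sym^2M)$. This is a contradiction, since $3\le2p-3$.

\emph{Step 1: consequences of the vanishing.} By (K1) and (K2), the weight $0$ does not have length $d$. The integer $dp-d=(p-2)p+1$ is a sum of $d$ powers of $p$. Therefore
\begin{equation}\label{eq:distinct}
dp\ne d\quad\text{and}\quad dp^{-1}\ne d\qquad\text{in }\Z/e .
\end{equation}
In particular $f\ge2$.

Let $\Kos=(M\otimes\Lambda(\xi_i:i\in I),\,D')$ be the Koszul complex of $M$. By Lemma~\ref{lem:koszul}, $D=D'$ on $K^n(M)^C$ for $1\le n\le2d-1$. This also holds trivially for $n=0$. The complex $(K(M)^C,D')$ is the direct sum, over all monomials $b^\nu$, of $b^\nu$ times the part of $\Kos$ of the opposite weight. Using (K2), we conclude that the weight $w$ part of the Koszul cohomology satisfies
\begin{equation}\label{eq:kosvanish}
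H^n(\Kos)_w=0\qquad\text{if $w$ has length $\ell$ and }1\le n+2\ell\le 2d-1 .
\end{equation}

\emph{Step 2: a Jordan chain.} By Lemma~\ref{lem:mixed}, $T_j^dM_0\neq0$ for some $j$. Composing the embedding $B\subseteq k$ in Proposition~\ref{prop:structure} with a power of Frobenius shifts the types cyclically, so we may assume $j=0$. Choose $0\ne y\in T_0^dM_0$. It has weight $d$, and $Jy=0$. Put
\[
t=t_{1,0},\qquad t_+=t_{1,1},\qquad t_-=t_{1,-1}.
\]
Write $\xi,\xi_+$ for the exterior variables belonging to $t,t_+$, and $b_-$ for the polynomial variable belonging to $t_-$. Their weights are $-1$, $-p$ and $-1$ respectively. We have $t\neq t_\pm$. If $f=2$ then $t_+=t_-$, which does not affect the argument.

We claim that there are $v_0,\dots,v_d\in M$, with $v_d=y$ and $v_\ell$ of weight $\ell$, such that
\[
tv_{\ell-1}=v_\ell\quad(1\le \ell\le d),\qquad t_iv_\ell=0\quad(t_i\ne t,\ 0\le \ell\le d).
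\]
Suppose $v_\ell$ has been found, with $1\le \ell\le d$. Then $v_\ell\,\xi$ is a Koszul $1$-cocycle of weight $\ell-1$. This weight has length $\ell-1$, and $1+2(\ell-1)\le2d-1$. By \eqref{eq:kosvanish}, $v_\ell\,\xi=D'v_{\ell-1}$ for some $v_{\ell-1}$ of weight $\ell-1$. This proves the claim.

The span $M'$ of the $v_\ell$ is a free $k[t]/(t^p)$-module of rank one with socle $ky$. An element $\sigma\in P$ acts on it as $\exp(\lambda_1(\sigma)t)$.

\emph{Step 3: a retraction onto $M'$.} We show that $y\notin t_+M+t_-M$. Otherwise there is a nonzero vector $t^\mu x$ of weight $d$, with $x\in M_0$ and with $t^\mu$ divisible by $t_+$ or $t_-$. We have $1\le|\mu|\le d$. If $|\mu|<d$, then the weight $d$ has length $|\mu|$, and the nonzero class $y\in H^0(\Kos)_d$ contradicts \eqref{eq:kosvanish}. If $|\mu|=d$, then by Lemma~\ref{lem:mixed} all variables in $t^\mu$ have the same type. The weight of $t^\mu x$ is then $dp^{\pm1}$, which contradicts \eqref{eq:distinct}.

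It follows that $M'$ embeds in $M/(t_+M+t_-M)$. Since $M'$ is an injective $k[t]/(t^p)$-module, there is a $k[t]$-linear retraction
\[
\pi\colon M\to M'\qquad\text{with}\qquad \pi t_+=\pi t_-=0 .
\]
Put $L=\Sym^2M$ and $\Pi=\Sym^2\pi\colon L\to\Sym^2M'$. Define operators $\Delta_n$ on $\Sym^2M'$ by the following identity of polynomials in $u$:
\[
\sum_{n\ge0}u^n\Delta_n(vv')=(\exp(ut)v)(\exp(ut)v')\qquad(v,v'\in M').
\]
We claim that, as maps on $L$,
\begin{equation}\label{eq:intertwine}
\Pi\,t=\Delta_1\Pi,\qquad \Pi\,t_+=\Delta_p\Pi,\qquad \Pi\,t_-^{p-1}=0 .
\end{equation}

For $u\in\F_q$, let $\sigma_u\in P$ have coordinates $(u,0,\dots,0)$. By \eqref{eq:exp},
\[
\sigma_u=\sum_{n=0}^{q-1}u^nt^{[n]},\qquad t^{[n]}=\prod_{j=0}^{f-1}\frac{t_{1,j}^{\,n_j}}{n_j!},
\]
where $n=\sum_j n_jp^j$ is the base $p$ expansion. In particular $t^{[1]}=t$, $t^{[p]}=t_+$ and $t^{[q-q/p]}=-t_-^{p-1}$.

On $M$ we have $\pi t^{[n]}=0$ unless $n_1=n_{f-1}=0$. So for $v\in M$, the vector $\pi(\sigma_uv)$ is given by a polynomial in $u$ of degree less than $q/p$ that is congruent to $\exp(ut)\pi(v)$ modulo $u^{p^2}$. Hence
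\[
\Pi(\sigma_u(vv'))=\pi(\sigma_uv)\,\pi(\sigma_uv')
\]
is given by a polynomial of degree at most $2(q/p-1)<q-q/p$ that is congruent to $\sum_n u^n\Delta_n\Pi(vv')$ modulo $u^{p^2}$. This polynomial agrees on $\F_q$ with $\sum_{n<q}u^n\,\Pi\, t^{[n]}(vv')$. Both have degree less than $q$, so they are equal. The coefficients of $u$, $u^p$ and $u^{q-q/p}$ give \eqref{eq:intertwine}.

\emph{Step 4: the class.} Consider the classical quadratic semi-invariant
\[
z=\sum_{\ell=2}^{d}(-1)^\ell\,v_\ell\,v_{d+2-\ell}\ \in\ \Sym^2M' .
\]
It has weight $d+2=p+1$. It is nonzero, because the coefficient of $v_{(p+1)/2}^2$ is $\pm1$. The tensor $\tilde z=\sum_{\ell=2}^d(-1)^\ell v_\ell\otimes v_{d+2-\ell}$ satisfies $(t\otimes1)\tilde z=-(1\otimes t)\tilde z$. Therefore
\[
(\exp(ut)\otimes\exp(ut))\,\tilde z=(1\otimes\exp(ut)\exp(-ut))\,\tilde z=\tilde z ,
\]
and $z$ is $P$-invariant. So $z\,\xi_+b_-$ is a cocycle in $K^3(L)^C$.

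Suppose $z\,\xi_+b_-=D\eta$, and let $h\in L$ be the coefficient of $b_-$ in $\eta$. For every $i$, the coefficient of $\xi_ib_-$ in $D\eta$ is congruent to $t_ih$ modulo $t_-^{p-1}L$. Thus $th$ and $t_+h-z$ lie in $t_-^{p-1}L$. By \eqref{eq:intertwine}, the element $\bar h=\Pi h$ satisfies
\[
\Delta_1\bar h=0,\qquad \Delta_p\bar h=z .
\]
Grade $\Sym^2M'$ over $\Z$ by $\deg v_\ell=\ell$. Then $\Delta_n$ raises degree by $n$, and $z$ has degree $p+1$. So the degree one component of $\bar h$ is nonzero and is killed by $\Delta_1$. But the degree one part of $\Sym^2M'$ is spanned by $v_0v_1$, and
\[
\Delta_1(v_0v_1)=v_1^2+v_0v_2\ne0 .
\]
Hence $z\,\xi_+b_-$ is not a coboundary, and $H^3(N,\Sym^2M)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
If $p=2$, then $d=1$ and the claim is contained in part (b). Let $p$ be odd, and let $H$ be the pointwise stabilizer of $V^\sigma$. Then $H^i(H,k[V])\neq0$ for some $1\le i\le2p-3$. This follows from Proposition~\ref{prop:basic} if $d\le p-2$, and from Proposition~\ref{prop:top} if $d=p-1$. Now apply Proposition~\ref{prop:local}(a).
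\end{proof}

\begin{example}\label{ex:sharp}
Let the symmetric group $G=\mathfrak S_p$ act on $V=(k^p)^{\oplus m}$, with $m\ge2$. The only wild component is $V^G$, and $c=m(p-1)$. The depth of $R=k[V]^G$ is covered by the formula for permutation groups in \cite{K01}. We recall the argument for the lower bound.

The group permutes the monomials. Let $n_l$ be the product of the $p$ coordinates of the $l$-th summand. The stabilizer of a monomial has order prime to $p$ unless the monomial lies in $k[n_1,\dots,n_m]$. So for $i>0$,
\[
H^i(G,k[V])=H^i(\mathfrak S_p,k)\otimes k[n_1,\dots,n_m].
\]
This module is zero for $0<i<2p-3$, and it has depth $m$ when it is nonzero. The spectral sequence with second page $H^n_{R_+}(H^i(G,k[V]))$ converges to zero in total degrees less than $mp$. Hence $H^n_{R_+}(R)=0$ for $n<m+2p-2$, and $\cmdef R\le c-(2p-2)$.

So equality holds in Theorem~\ref{thm:B}(a). For $m=2$, the ring $R$ is Cohen--Macaulay and the wild locus has codimension exactly $2p-2$.
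\end{example}

Theorem~\ref{thm:B} also gives information about two copies, and about projective modules. For the regular representation, compare \cite{K99,DEK}.

\begin{cor}
Let $V$ be faithful.
\begin{enumerate}
\item[(a)] If $k[V\oplus V]^G$ is Cohen--Macaulay, then every element of order $p$ whose fixed space is a wild component of $V$ has exactly one Jordan block of size greater than one.
\item[(b)] If $V$ is projective and $\dim V>2p$, then $k[V]^G$ is not Cohen--Macaulay.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $c,d$ refer to the action of such an element $\sigma$ on $V$. Then $V^\sigma\oplus V^\sigma$ is a wild component of $V\oplus V$. Theorem~\ref{thm:B}(b) gives $2c\le2d+1$, so $c=d$.

(b) All Jordan blocks of an element of order $p$ have size $p$. So every wild component has codimension $(p-1)\dim V/p>2p-2$.
\end{proof}

\section{Separating algebras}

To apply Proposition~\ref{prop:local}(b), we need cohomology with trivial coefficients.

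\begin{lemma}\label{lem:trivial}
Let $(H,V)$ be a minimal pair.
\begin{enumerate}
\item[(a)] If $(H,V^*)$ is also a minimal pair, then $H^{2d-1}(H,k)\ne0$.
\item[(b)] If $V$ is defined over $\F_{p^n}$, then $H^i(H,k)\ne0$ for some $1\le i\le nc(2p-3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $0\neq y=t^\mu x$ with $|\mu|=d$ and $x\in M_0$. Then $y\in M^P$, and $M^P=M^H$ by hypothesis. So $y$ has weight $0$, and the weight $0$ has length $d$. Apply (K2), (K1) and Proposition~\ref{prop:structure}(b).

(b) We use a monomial familiar from Quillen's work on the general linear groups \cite{Q}. The product $\prod_{j\in\Z/f}\xi_{1,j}\,b_{1,j}^{\,p-2}$ has degree $f(2p-3)$. Its weight is
\[
-(p-1)(1+p+\dots+p^{f-1})=-(q-1)=0\quad\text{in }\Z/e .
\]
So $H^{f(2p-3)}(H,k)\neq0$, and it remains to show $f\le nc$.

By \eqref{eq:rad}, the $c$-dimensional $C$-module $JM$ is defined over $\F_{p^n}$. It contains a nonzero vector of some weight $p^j$. So a generator $\gamma$ of $C$ has the eigenvalue $\alpha(\gamma)^{p^j}$ on $JM$. This eigenvalue has degree at most $c$ over $\F_{p^n}$, and it generates $\F_{p^f}$ over $\F_p$. Hence $f\le nc$.
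\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In each case we combine Lemma~\ref{lem:trivial} with Proposition~\ref{prop:local}(b).

(a) Let $H$ be the pointwise stabilizer of $V^\sigma$. Both $(H,V)$ and $(H,V^*)$ are minimal pairs, so $\cmdef A\ge c-2d$. Also $d\le p-1$.

(b) Let $H$ be the pointwise stabilizer of a wild component of $V^{\oplus m}\oplus(V^*)^{\oplus m'}$. Then $(H,V)$ and $(H,V^*)$ are minimal pairs with the same $d$, and the component has codimension at least $(m+m')d$. So
\[
\cmdef A\ge(m+m'-2)d\ge m+m'-2 .
\]

(c) We may assume $m\ge n(2p-3)$. Let $W$ be a wild component of $V$, of codimension $c$. Then $W^{\oplus m}$ is a wild component of $V^{\oplus m}$ with the same pointwise stabilizer. So
\[
\cmdef A\ge mc-nc(2p-3)-1\ge m-n(2p-3)-1. \qedhere
\]
\end{proof}

\end{document}
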